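\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\En}{\mathsf{E}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\title{The Strong Converse for Distributed Quantum\\
Hypothesis Testing Against Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two parties hold many copies of a bipartite quantum system. After one
message of rate $R$, they must decide whether the copies are in a given
correlated state or in a given product state. The strong converse says
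that the optimal type II error exponent does not depend on the type I
error that is tolerated. It was known when the sender's system is
classical, and when the rate is zero. We prove it for every
finite-dimensional state and every positive rate, both for a classical
message without assistance and for an entanglement-assisted classical or
quantum message. Beyond the optimal exponent, the probability of
accepting the true null hypothesis decays exponentially.
\end{abstract}

\section{Introduction}

When data are collected at two distant places, their correlation can only
be detected by communicating. Ahlswede and Csisz\'ar \cite{AC} determined
how the reliability of such a test depends on the communication rate. We
study the same question when both places hold quantum data.

\subsection{Hypothesis testing with a communication constraint}

Alice holds $A^n$ and Bob holds $B^n$. Their joint state is
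$\rho_{AB}^{\otimes n}$ under the null hypothesis and
$(\sigma_A\otimes\sigma_B)^{\otimes n}$ under the alternative.
\emph{Testing against independence} is the case $\sigma_A=\rho_A$,
$\sigma_B=\rho_B$. Logarithms are natural.

\begin{definition}
A \emph{protocol of rate $R$} consists of a shared state on
finite-dimensional systems $F_AF_B$, a measurement on $A^nF_A$ whose
outcome $m\in\{1,\dots,L\}$ is sent to Bob, where $L\le e^{nR}$, and tests
$0\le T_m\le\id$ on $F_BB^n$ for accepting the null hypothesis. It is
\emph{unassisted} if $F_A,F_B$ are trivial. It is \emph{assisted} if they
are unrestricted.
\end{definition}

We write $a$ and $\beta$ for the probability of accepting under the null
and under the alternative. The type I error is $1-a$, and the type II
error is $\beta$. By teleportation and superdense coding, an assisted
quantum message of rate $R/2$ is equivalent to an assisted classical
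message of rate $R$.

\begin{definition}
In either model, $\beta_n(R,\epsilon)$ is the infimum of $\beta$ over the
protocols of rate $R$ with $a\ge1-\epsilon$. The \emph{strong converse}
holds if $-\frac1n\log\beta_n(R,\epsilon)$ has the same limit for all
$0<\epsilon<1$.
\end{definition}

\subsection{Previous work}

For classical data, the exponent and the strong converse are in
\cite{AC}. The proof of the latter rests on the blowing-up lemma
\cite{AGK}. Liu, van Handel and Verd\'u \cite{LHV} later replaced that
lemma by reverse hypercontractivity.

Cheng, Datta and Rouz\'e \cite{CDR} introduced the quantum problem. For
testing against independence with assistance, they showed that the
exponent for $\epsilon\to0$ is given by the quantum information
bottleneck function of \cite{DHW}. Using the quantum reverse
hypercontractivity of \cite{BDR}, they also proved a strong converse when
$A$ is classical. Sreekumar, Hirche, Cheng and Berta \cite{SHCB} proved
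the strong converse for quantum $A$ and product alternatives when the
rate is zero. To our knowledge, the case of quantum $A$ and positive rate
has remained open.

Two recent developments are close to our proof. First, strong converses
for channel capacities were obtained by Kondra et al.\ \cite{Kondra} for
degradable channels, and by Cheng and Tomamichel \cite{CT} and Beigi and
Tomamichel \cite{BT} for all channels. The idea of exploiting the product
form of the projector onto a Stinespring image comes from this line of
work, and our Lemma \ref{lem:interp} is a blowing-up statement of that
kind. Second, \cite{Marginal,Replica,Correl} show that correlations
between copies do not lower the entanglement cost. Our Proposition
\ref{prop:marginal} is an analogue of this fact that also keeps track of
the communication rate. We prove both statements in full.

Our contribution is the strong converse for all states and all positive
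rates. A quantum $A$ creates two difficulties. Conditioned on the
message, the $n$ copies may be entangled with each other. Moreover,
conditioning on the success of the test gives states that do not average
to the i.i.d.\ source, so Alice cannot prepare them. We overcome the
first difficulty by complex interpolation, and the second by a continuous
measurement that needs only the one-copy marginal to be correct.

\subsection{The model and the main result}

We use the following assumptions and notation.
\begin{itemize}
\item $A$ and $B$ are finite-dimensional, $d_B=\dim B$, and
$\sigma_A,\sigma_B$ are positive definite. For testing against
independence this is no restriction, since we may pass to the supports of
$\rho_A$ and $\rho_B$. We set $D_A=D(\rho_A\|\sigma_A)$ and
$D_B=D(\rho_B\|\sigma_B)$.
\item $\Psi_{AX}$ is a purification of $\rho_A$, where $X$ has dimension
$d=\operatorname{rank}\rho_A$. Its marginal on $X$ is $\rho>0$. There is
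a channel $\Nc$ from $X$ to $B$ that maps $\Psi_{AX}$ to $\rho_{AB}$.
Entropies involving $B$ are evaluated after applying $\Nc$ to each copy
of $X$.
\item $S$ is the von Neumann entropy, $S(\cdot|\cdot)$ the conditional
entropy and $I(\cdot\,;\cdot)$ the mutual information. The notation
$\{Y\le y\}$ stands for a spectral projector.
\end{itemize}
For the assisted and the unassisted model respectively, define
\begin{align*}
\theta_{\rm ea}(R)&=\sup\{I(W;B):\ \omega_X=\rho,\ I(W;X)\le R\},\\
\theta_{\rm c}(R)&=\sup\Big\{\tfrac1kI(W;B^k):\ k\ge1,\
\omega_{X^k}=\rho^{\otimes k},\ I(W;X^k)\le kR,\ W\text{ classical}\Big\}.
\end{align*}
The suprema run over states $\omega$ with a finite-dimensional system
$W$. The second function is a regularized trade-off of the kind studied
by Devetak and Winter \cite{DW}. We write $\theta$ for the function that
belongs to the model under discussion.

Both functions are bounded and nondecreasing. They are concave, as one
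sees by taking tensor powers to a common $k$ and adding a time-sharing
flag to $W$. Hence they are continuous on $(0,\infty)$.

\begin{theor}\label{th:main}
In both models, for every $R>0$ and every $0<\epsilon<1$,
\[
\lim_{n\to\infty}-\frac1n\log\beta_n(R,\epsilon)=E(R):=D_A+D_B+\theta(R).
\]
For every $\eta>0$ there is $\gamma>0$ such that, for all large $n$, each
protocol of rate $R$ with $\beta\le e^{-n(E(R)+\eta)}$ has
$a\le e^{-\gamma n}$.
\end{theor}
Section \ref{sec:ach} shows that $E(R)$ is achievable. Section
\ref{sec:conv} proves the converse, which is the new part.

\section{On the Achievability}\label{sec:ach}

We use three known results.
\begin{enumerate}
\item[(i)] \emph{Stein's lemma} \cite{HP,ON}. For $\eta>0$ there are
tests that accept $\xi^{\otimes m}$ with probability tending to one, and
$\xi'^{\otimes m}$ with probability at most
$e^{-m(D(\xi\|\xi')-\eta)}$.
\item[(ii)] \emph{The assisted exponent} \cite[Section 3.2]{CDR}. For
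testing against independence with assistance, every exponent below
$\theta_{\rm ea}(R)$ is achievable with vanishing type I error.
\item[(iii)] \emph{Measurement compression} \cite{Winter}. Let $\{G_u\}$
be a finite measurement on a system in state $\xi$. Let $\chi$ be the
Holevo information of the ensemble with unnormalized members
$\sqrt\xi G_u\sqrt\xi$. For $\eta>0$ and large $m$, there is a convex
combination $\widetilde G$ of measurements with outcomes $u^m$, each
having at most $e^{m(\chi+\eta)}$ nonzero elements, such that
$\sum_{u^m}\|\sqrt\xi^{\otimes m}(G_{u^m}-\widetilde G_{u^m})
\sqrt\xi^{\otimes m}\|_1\le\eta$.
\end{enumerate}

\begin{prop}\label{prop:ach}
In both models,
$\liminf_n-\frac1n\log\beta_n(R,\epsilon)\ge E(R)$.
\end{prop}
\begin{proof}
By continuity of $\theta$, an arbitrarily small excess of rate is
harmless. We begin with testing against independence. The assisted case
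is (ii).

For the unassisted case, take a state $\omega_{WX^k}$ from the definition
of $\theta_{\rm c}$. It results from a measurement $\{G_u\}$ on $A^k$
with $\chi=I(W;X^k)$. By (i), applied to $\omega_{WB^k}$ and the product
of its marginals, there are tests $T_{u^m}$ whose type II error, averaged
over $u^m$, is at most $e^{-m(I(W;B^k)-\eta)}$. Replace by zero each test
with $\Tr\rho_B^{\otimes km}T_{u^m}>e^{-m(I(W;B^k)-2\eta)}$. By Markov's
inequality this adds at most $e^{-m\eta}$ to the type I error. The type
II bound now holds whatever measurement Alice uses. One of the
measurements in (iii) increases the type I error by at most $\eta$, and
it has the required rate.

Now let the alternative be $\sigma_A\otimes\sigma_B$. Start from a
protocol for independence with $a\to1$ and
$\beta\le e^{-n(\theta-\eta)}$, where $\theta=\theta(R)$. Let $T_0$ be
Bob's test on $MB^n$, where $M$ consists of the message and $F_B$. Put
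$Q=\Tr_{B^n}(\rho_B^{\otimes n}T_0)$ and
\[
\Pi=\{Q\le e^{-n(\theta-2\eta)}\}\otimes
\{\rho_B^{\otimes n}\ge e^{-n(S(\rho_B)+\eta)}\},\qquad
\Pi'=\{\sigma_B^{\otimes n}\le e^{-n(S(\rho_B)+D_B-\eta)}\}.
\]
Both projectors have null probability tending to one. By Lemma
\ref{lem:facts}(a) in the Appendix, so does the test
$T=\Pi'\Pi T_0\Pi\Pi'$. Moreover
\[
\Tr_{B^n}(\sigma_B^{\otimes n}T)\le e^{-n(\theta+D_B-4\eta)}\id_M .
\]
Alice first applies the test (i) for $\rho_A$ against $\sigma_A$, with
square-root Kraus operators. If it fails, she tells Bob to reject. Under
the null this changes the state by $o(1)$. Under the alternative it
multiplies the bound on $\beta$ by $e^{-n(D_A-\eta)}$.
\end{proof}

\section{Proof of the Converse}\label{sec:conv}

We prove the following bound at finite block length.

\begin{theor}\label{th:conv}
In both models there is a constant $C$, depending only on
$\rho_{AB},\sigma_A,\sigma_B$ and $R>0$, with the following property.
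Every protocol of rate $R$ for which
$\ell:=\lceil\log(2n/a)\rceil<n$ satisfies
\[
\log\frac1\beta\le nE(R)+C\sqrt{n\ell}.
\]
\end{theor}
The constant does not depend on the amount of shared entanglement.

Let $\lambda\ge0$ be a supergradient of $\theta$ at $R$. For a state
$\omega$ on $WX^n$, put
\[
\Lc(\omega)=\lambda S(X^n|W)-S(B^n|W),\qquad
b=\theta(R)-\lambda R+\lambda S(\rho)-S(\rho_B).
\]
In the unassisted model $W$ is always classical. The inequality
$\theta(R')\le\theta(R)+\lambda(R'-R)$ gives
\begin{equation}\label{eq:iid}
\Lc(\omega)\le nb\quad\text{if }\omega_{X^n}=\rho^{\otimes n},
\end{equation}
for all $n$ in the unassisted model and for $n=1$ in the assisted one.

The proof has three steps. In subsection \ref{sec:s1} we remove the
i.i.d.\ condition from (\ref{eq:iid}), and bound $\Lc$ on all states by
the expectation of a sum of one-copy observables. In subsection
\ref{sec:s2} we deduce that a test which accepts a large subspace, even
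with small probability, must have a large trace. In subsection
\ref{sec:s3} we extract such a subspace from an arbitrary protocol.

\subsection{A linear bound on $\Lc$}\label{sec:s1}

\begin{prop}\label{prop:marginal}
If $\frac1n\sum_i\omega_{X_i}=\rho$, then $\Lc(\omega)\le nb$.
\end{prop}
\begin{proof}
{\bf The assisted model.} By the chain rule and data processing,
\[
\Lc(\omega)\le\sum_i\big[\lambda S(X_i|WX^{i-1})-S(B_i|WX^{i-1})\big].
\]
Choose $i$ uniformly and take $(i,W,X^{i-1})$ as the auxiliary system.
The marginal of $X_i$ is then $\rho$, and (\ref{eq:iid}) for one copy
gives the claim.

\medskip\noindent
{\bf The unassisted model.} Write
$\omega=\sum_up_u\ket u\bra u\otimes\omega_u$. Adjoining a random
permutation of the copies to $u$ does not change $\Lc$. So we may assume
that $\omega_{X_i}=\rho$ for each $i$. Restrict $A$ to the support of
$\rho_A$. Since $\Psi$ has full Schmidt rank, there are operators $K_u$
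on $A^n$ such that $K_u\ket\Psi^{\otimes n}$ purifies $p_u\omega_u$. Let
$G=\sum_uK_u^*K_u$. This need not be the identity, so the $K_u$ need not
form a measurement.

Take an orthonormal basis $\ket0=\ket\Psi,\ket1,\dots,\ket{d^2-1}$ of
$AX$. Denote the product basis of $(AX)^n$ by $\ket\alpha$, and let
$|\alpha|$ be the number of nonzero entries of $\alpha$. Then
\begin{equation}\label{eq:G}
\bra0G\ket0=1,\qquad \bra\alpha G\ket0=0\quad\text{if }|\alpha|=1.
\end{equation}
Indeed, if $|\alpha|=1$ then $\ket\alpha=Y\ket0$ for an operator $Y$ on
one system $X_i$ with $\Tr\rho Y=0$. Thus
$\bra\alpha G\ket0=\Tr\omega_{X_i}Y^*=0$.

We now construct a true measurement on $N\gg n$ copies that applies the
$K_u$ to randomly placed blocks. Averaging over positions is the idea
behind convex splitting \cite{ADJ}. Fix $0<\varepsilon<1$ and put
\[
m=\lfloor(1-\varepsilon)N/n\rfloor,\qquad t_1=m/\varepsilon .
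\]
In the rest of this proof, $O(\cdot)$ refers to $N\to\infty$ with
$\omega$ and $\varepsilon$ fixed.

\medskip\noindent
{\bf 1. The measurement.} A \emph{record} is a sequence
$r=((J_1,u_1),\dots,(J_j,u_j))$ of length $|r|=j\le m$, where
$J_1,\dots,J_j$ are disjoint ordered $n$-tuples of distinct copies. Call
$r$ \emph{active} if $|r|<m$. An active record leaves
$N_r\ge\varepsilon N$ copies unused. Let $\avg_J$ be the average over the
ordered $n$-tuples of distinct unused copies, and let $q_r$ be their
number.

Alice keeps the record in a register, initially empty. Starting from
$\Psi^{\otimes N}$, she runs until time $t_1$ the Lindblad evolution with
no Hamiltonian and with jump operators
\[
q_r^{-1/2}\,\ket{r,(J,u)}\bra r\otimes(K_u)_J,\qquad r\text{ active}.
\]
The state keeps the form $\sum_r\ket r\bra r\otimes\Xi_r(t)$. The
evolution is a channel on Alice's side, so the marginal on $X^N$ remains
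$\rho^{\otimes N}$.

\medskip\noindent
{\bf 2. The unused copies stay close to $\Psi$.} Let $\En_J$ be the sum
of $\id-\Psi_i$ over $i\in J$, and let $\En_r$ be the same sum over the
copies unused by $r$. Put $f(t)=\sum_r\Tr\Xi_r(t)\En_r$. Since $G_J$
commutes with $\En_r-\En_J$, the Lindblad equation gives
\begin{align}
f'(t)&=\sum_{r\text{ active}}\Tr\Xi_r\avg_J
\Big[G_J(\En_r-\En_J)-\tfrac12(G_J\En_r+\En_rG_J)\Big]\nonumber\\
&=-\frac12\sum_{r\text{ active}}\Tr\Xi_r\avg_J\,(G_J\En_J+\En_JG_J).
\label{eq:drift}
\end{align}
The coefficient of $\ket\alpha\bra{\alpha'}$ in $G_J\En_J+\En_JG_J$ is
$(|\alpha|+|\alpha'|)\bra\alpha G\ket{\alpha'}$. By (\ref{eq:G}), it
vanishes when $|\alpha|+|\alpha'|\le1$. We claim that for all other
pairs, and every $\Xi\ge0$,
\begin{equation}\label{eq:monomial}
\big|\Tr\Xi\avg_J(\ket\alpha\bra{\alpha'})_J\big|
\le\frac{n\Tr\Xi\En_r+(n^2+1)\Tr\Xi}{N_r}.
\end{equation}

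If both $\alpha$ and $\alpha'$ are nonzero, the Cauchy--Schwarz
inequality bounds the left side by
$\avg_J\Tr\Xi\En_J=n\Tr\Xi\En_r/N_r$.

Otherwise, up to taking adjoints, $\alpha'=0$ and $|\alpha|\ge2$. Let
$c_i$ be the average of $\ket{\alpha_i}\bra0$ over the unused copies.
Among $n$ independent choices of a copy, two coincide with probability at
most $n^2/(2N_r)$. Hence $\avg_J(\ket\alpha\bra0)_J$ is within $n^2/N_r$
in norm of the product of the $c_i$, taken in any order. Put two factors
with $\alpha_i\ne0$ at the two ends of this product. Such a factor
satisfies
\[
c_ic_i^*\le\En_r/N_r,\qquad c_i^*c_i\le(\En_r+\id)/N_r .
\]
The first bound follows from the Cauchy--Schwarz inequality, and the
second from $\|[c_i^*,c_i]\|\le1/N_r$. The middle factors are
contractions, so one more use of the Cauchy--Schwarz inequality proves
(\ref{eq:monomial}).

By (\ref{eq:drift}) and (\ref{eq:monomial}), $f'\le O(1/N)(f+1)$. Since
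$f(0)=0$ and $t_1=O(N)$, Gr\"onwall's inequality shows that $f=O(1)$ on
$[0,t_1]$.

\medskip\noindent
{\bf 3. The blocks that are produced.} Write $[\Xi]_J$ for the marginal
of $\Xi$ on the pairs $AX$ indexed by $J$. Define
\[
\zeta=\int_0^{t_1}\sum_{r\text{ active}}\avg_J[\Xi_r(t)]_J\,dt,\qquad
\nu=\sum_r\sum_{j\le|r|}\ket{u_j}\bra{u_j}\otimes[\Xi_r(t_1)]_{J_j}.
\]
Once a block has been used, the later evolution acts on other copies and
preserves its marginal. Therefore
\[
\nu=\sum_u\ket u\bra u\otimes K_u\zeta K_u^* .
\]
Let $z=\Tr\zeta\le t_1$. By step 2,
\[
\Tr\zeta(\id-\Psi^{\otimes n})\le
\int_0^{t_1}\frac{nf(t)}{\varepsilon N}\,dt=O(1),
\]
and so $\|\zeta-z\Psi^{\otimes n}\|_1=O(\sqrt N)$. It follows that
\[
\|\nu-z\nu_*\|_1=O(\sqrt N),\qquad
\nu_*=\sum_u\ket u\bra u\otimes K_u\Psi^{\otimes n}K_u^*,
\]
where $\nu_*$ is a state.

The expected number of blocks is $\bar m=\Tr\nu=z+O(\sqrt N)$, and
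$\bar m\le m$. The probability of being active does not increase with
time, and its integral is $z$. So at time $t_1$ it is at most
$z/t_1\le\varepsilon+o(1)$. Hence
\begin{equation}\label{eq:count}
(1-\varepsilon)^2-o(1)\le n\bar m/N\le1,\qquad \nu/\bar m\to\nu_* .
\end{equation}

\medskip\noindent
{\bf 4. Entropies.} Condition on the final record $r$. Nonnegativity of
entropy and strong subadditivity give
\begin{gather*}
S(X^N)\ge-S(A_{J_1}\cdots A_{J_{|r|}}|X^N)\ge-\sum_jS(A_{J_j}|X_{J_j}),\\
S(B^N)\le\sum_jS(B_{J_j})+(N-n|r|)\log d_B .
\end{gather*}
On states of $WA^nX^n$, the function
$\varphi=\lambda S(A^n|X^nW)+S(B^n|W)$ is concave and continuous. Since
$\nu_*$ is pure given $u$, we have $\varphi(\nu_*)=-\Lc(\omega)$. Apply
(\ref{eq:iid}) on $N$ copies, with the record as the auxiliary system.
By the two bounds above and concavity,
\[
Nb\ge-\bar m\,\varphi(\nu/\bar m)-(N-n\bar m)\log d_B .
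\]
Divide by $N$, use (\ref{eq:count}), and let $N\to\infty$ and then
$\varepsilon\to0$. We obtain $b\ge\Lc(\omega)/n$.
\end{proof}

\begin{prop}\label{prop:witness}
There is a Hermitian operator $H$ on $X$ with $\Tr\rho H=0$ such that,
for all $n$ and all states $\omega$ on $WX^n$,
\[
\Lc(\omega)\le nb+\Tr\omega_{X^n}H_n,\qquad
H_n:=\sum_{i=1}^nH_{X_i}.
\]
\end{prop}
\begin{proof}
Let $g(\rho')$ be the supremum of $\Lc(\omega)/n$ over all $n$ and all
$\omega$ with average one-copy marginal $\rho'$. This function is
bounded. It is concave, because $\Lc$ is additive on tensor products and
affine on mixtures with a flag in $W$. Since $\rho>0$, there is a
supergradient $H$ of $g$ at $\rho$. Adding a multiple of $\id$ to it, we
may assume $\Tr\rho H=0$. Then $g(\rho')\le g(\rho)+\Tr\rho'H$, and
$g(\rho)\le b$ by Proposition \ref{prop:marginal}.
\end{proof}

\subsection{A bound on the size of images}\label{sec:s2}

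Let $v\ge1$ bound the difference between the largest and the smallest
eigenvalue of each of $H$, $\log\rho$, $\log\sigma_A$ and
$\log\sigma_B$. In particular $\|H\|\le v$. For an integer
$1\le\ell<n$, put
\[
s=\sqrt{\ell/n},\qquad \Delta=4v\sqrt{n\ell},\qquad
\Pi_H=\{|H_n|\le\Delta\}.
\]
Let $V:X\to B\otimes C$ be a Stinespring isometry of $\Nc$, and let
$V_n=V^{\otimes n}$. Identity factors are omitted. From now on, the
constants in $O(\cdot)$ depend only on the states and on $R$.

The next lemma is proved by Stein's interpolation method \cite{Stein}.

\begin{lemma}\label{lem:interp}
Let $0\le T\le\id$ act on $MB^n$, with $\Tr_{B^n}T\le c\,\id_M$ and
$c>0$. There is $\Omega>0$ on $MB^n$ with
$\Tr_{B^n}\Omega\le2c\,e^{21d_B^2sn}\,\id_M$ such that
\[
\big\|T^{1/2}V_ne^{itH_n}V_n^*\,\Omega^{-s/2}\big\|\le1
\quad\text{for all real $t$ with }|t|\le s/v .
\]
\end{lemma}
\begin{proof}
For an operator $Y$ on $B$, let
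$\Phi(Y)=(1+s)Y+2\pi^2d_Bs\,(\Tr Y)\id_B$. Define
\[
\Omega=\Phi^{\otimes n}(T)+c\,d_B^{-n}\id .
\]
The map $\Phi$ multiplies traces by
$1+s+2\pi^2d_B^2s\le e^{21d_B^2s}$, which gives the bound on
$\Tr_{B^n}\Omega$.

Let $\Gamma=\id+\Gamma_1$ act on $BC$, with $\|\Gamma_1\|\le\pi s$. As
maps of $Y$, and in the completely positive order,
\[
\Gamma^*Y\Gamma\le(1+s)Y+(1+s^{-1})\Gamma_1^*Y\Gamma_1
\le(1+s)Y+(1+s^{-1})d_B(\Tr Y)\Gamma_1^*\Gamma_1\le\Phi(Y).
\]
In the first inequality, the difference is conjugation by
$\sqrt s\,\id-\Gamma_1/\sqrt s$. The second holds because
$d_B(\Tr Y)\id_B$ is the sum of the conjugates of $Y$ by the $d_B^2$ Weyl
unitaries, one of which is the identity. The completely positive order is
preserved by tensor products, so
\begin{equation}\label{eq:dom}
(\Gamma^{\otimes n})^*\,T\,\Gamma^{\otimes n}\le\Omega .
\end{equation}

For $|z|\le1$, let
\[
\Gamma(z)=Ve^{itH}V^*+z(\id-VV^*).
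\]
This is a contraction. On the arc $\{e^{i\phi}:|\phi|\le\pi s\}$ it
satisfies $\|\Gamma(z)-\id\|\le\pi s$. Let $h$ be the analytic function
on the unit disc whose real part is the harmonic measure of this arc,
normalized by $h(0)=s$. The function
\[
F(z)=T^{1/2}\,\Gamma(z)^{\otimes n}\,\Omega^{-h(z)/2}
\]
is analytic and bounded, since $0\le\operatorname{Re}h\le1$. It extends
continuously to the circle, except at the two ends of the arc.

On the arc $\operatorname{Re}h=1$, and $\|F\|\le1$ by (\ref{eq:dom}). On
the rest of the circle $\operatorname{Re}h=0$, so $F$ is a product of
contractions. The maximum principle for bounded analytic functions gives
$\|F(0)\|\le1$, which is the claim.
\end{proof}

\begin{prop}\label{prop:image}
Let $T$ and $c$ be as in Lemma \ref{lem:interp}, with $\dim M=1$ in the
unassisted model. Put $Y=V_n^*TV_n$. Suppose that
$\bra\psi Y\ket\psi\ge\mu_0$ for all unit vectors $\psi$ in a nonzero
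subspace $\mathcal S$ of $M\otimes\operatorname{range}\Pi_H$, where
$\log(1/\mu_0)=O(\ell)$. Then
\[
\lambda\log\frac{\dim\mathcal S}{\dim M}-\log c\le nb+O(\sqrt{n\ell}).
\]
\end{prop}
\begin{proof}
Let
\[
w(x)=\Big(\frac{\sin(x/\Delta)}{x/\Delta}\Big)^{\ell}.
\]
It is the characteristic function of a probability law supported on
$|t|\le\ell/\Delta\le s/v$. It also satisfies $w(x)\ge2^{-\ell}$ for
$|x|\le\Delta$, and $|w(x)|\le\min\{1,(\Delta/|x|)^\ell\}$ for all $x$.

Put $Z=w(H_n)Yw(H_n)$. Averaging the operator in Lemma \ref{lem:interp}
over $t$ gives $\|T^{1/2}V_nw(H_n)V_n^*\Omega^{-s/2}\|\le1$. Together
with $Y\le\id$, this yields
\begin{equation}\label{eq:Z}
V_nZV_n^*\le\Omega^s,\qquad
Z\le\big[\max\{1,(|H_n|/\Delta)^{2\ell}\}\big]^{-1}.
\end{equation}

The operator $w(H_n)$ is invertible on the range of $\Pi_H$. On the
subspace $w(H_n)^{-1}\mathcal S$, the quadratic form of $Z$ is at least
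$\mu:=4^{-\ell}\mu_0$. By the Courant--Fischer theorem, the projector
$\{Z\ge\mu\}$ has rank at least $\dim\mathcal S$. Let $\xi$ be the
maximally mixed state on its range. Then
\begin{equation}\label{eq:e1}
S(X^n|M)_\xi\ge\log\frac{\dim\mathcal S}{\dim M}.
\end{equation}

Let $\psi$ be a unit eigenvector of $Z$ with eigenvalue at least $\mu$.
Then $\mu\ket\psi\bra\psi\le Z$. By (\ref{eq:Z}) and Lemma
\ref{lem:facts}(b),
\[
\bra\psi V_n^*\Omega^{-s}V_n\ket\psi\le\frac1\mu,\qquad
\bra\psi(|H_n|/\Delta)^{2\ell}\ket\psi\le\frac1\mu .
\]
Apply Jensen's inequality, average over an eigenbasis, and use
$\log(1/\mu)=O(\ell)$. This gives
\begin{gather}
-\Tr\xi_{MB^n}\log\Omega\le\frac1s\log\frac1\mu=O(\sqrt{n\ell}),
\label{eq:e2}\\
\Tr\xi H_n\le\Delta\mu^{-1/(2\ell)}=O(\sqrt{n\ell}).\label{eq:e3}
\end{gather}
By (\ref{eq:e2}), Lemma \ref{lem:facts}(c) and the bound on
$\Tr_{B^n}\Omega$,
\begin{equation}\label{eq:e4}
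S(B^n|M)_\xi\le\log c+O(\sqrt{n\ell}).
\end{equation}
Now apply Proposition \ref{prop:witness} to $\xi$, with $W=M$, and insert
(\ref{eq:e1}), (\ref{eq:e3}) and (\ref{eq:e4}).
\end{proof}

\subsection{The converse matches the achievability}\label{sec:s3}

We can now prove Theorem \ref{th:conv}. Fix a protocol with
$\ell=\lceil\log(2n/a)\rceil<n$. Since $a>0$ and the alternative has full
rank, $\beta>0$.

Let $\kappa$ be the marginal of the shared state on $F_B$, restricted to
its support. When Alice applies her measurement to her part of
$\Psi^{\otimes n}$, outcome $m$ leaves an unnormalized state $\omega_m$
on $F_BX^n$, and
\begin{equation}\label{eq:sum}
\sum_m\omega_m=\kappa\otimes\rho^{\otimes n}.
\end{equation}
Let $M_0$ consist of the message and $F_B$. Put
$\omega=\sum_m\ket m\bra m\otimes\omega_m$ and
$T_0=\sum_m\ket m\bra m\otimes T_m$. Let $\widetilde\omega$ be the state
of $M_0$ under the alternative. Then
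\[
a=\Tr\omega\,V_n^*T_0V_n,\qquad
\beta=\Tr(\widetilde\omega\otimes\sigma_B^{\otimes n})T_0 .
\]

Set $\delta=(a/20)^2$ and $\gamma_0=e^{-nS(\rho)+\Delta}$. We use $\Pi_H$
and the projectors
\begin{align*}
\Pi_X&=\{\rho^{\otimes n}\le\gamma_0\},&
\Pi_A&=\{\sigma_A^{\otimes n}\ge e^{-n(S(\rho)+D_A)-\Delta}\},\\
\Pi_A'&=\{\rho_A^{\otimes n}\le\gamma_0\},&
\Pi_B&=\{\sigma_B^{\otimes n}\ge e^{-n(S(\rho_B)+D_B)-\Delta}\}.
\end{align*}
By Hoeffding's inequality, each of these five projectors fails under the
null with probability at most $2e^{-32\ell}\le\delta^2$.

\medskip\noindent
{\bf 1. A test with small partial trace.} Let
\[
Q=\Tr_{B^n}(\sigma_B^{\otimes n}T_0),\qquad
q=\beta e^{nD_A+2\Delta}/\delta,\qquad \Pi_M=\{Q\le q\}.
\]
Markov's inequality gives
$\Tr\widetilde\omega(\id-\Pi_M)\le\beta/q$. The states $\omega_{M_0}$ and
$\widetilde\omega$ are the images of $\rho_A^{\otimes n}$ and
$\sigma_A^{\otimes n}$ under the same channel. Moreover
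\[
\Pi_A\Pi_A'\rho_A^{\otimes n}\Pi_A'\Pi_A
\le e^{nD_A+2\Delta}\sigma_A^{\otimes n},
\]
and the left side is within $4\delta$ of $\rho_A^{\otimes n}$ in trace
norm, by Lemma \ref{lem:facts}(a). Hence
$\Tr\omega_{M_0}(\id-\Pi_M)\le5\delta$.

The test $T=(\Pi_M\otimes\Pi_B)T_0(\Pi_M\otimes\Pi_B)$ is block diagonal
in $m$, and
\begin{equation}\label{eq:c}
\Tr_{B^n}T\le c\,\id,\qquad
c:=\beta\,e^{n(S(\rho_B)+D_A+D_B)+3\Delta}/\delta .
\end{equation}
Let $Y_m$ be the $m$-th block of $V_n^*TV_n$. Let
$\omega_m'=\Pi_H\Pi_X\omega_m\Pi_X\Pi_H$. By (\ref{eq:sum}) and Lemma
\ref{lem:facts}(a),
\begin{equation}\label{eq:smooth}
\omega_m'\le\gamma_0\,\kappa\otimes\Pi_H,\qquad
\sum_m\Tr\omega_m'Y_m\ge a-2\sqrt{5\delta}-6\delta\ge\frac a2 .
\end{equation}

\medskip\noindent
{\bf 2. Flattening the shared state.} This step is a form of pinching
\cite{Hayashi} that does not depend on $\dim F_B$. For $k\ge0$, let
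$P_k=\{e^{-k-1}<\kappa\le e^{-k}\}$, and let $r_k$ be its rank. Then
$\sum_kr_ke^{-k}\le e$. In the unassisted model only $P_0$ is nonzero,
and $r_0=1$.

Expand $\Tr\omega_m'Y_m$ as the sum over $k,k'$ of
$\Tr P_k\omega_m'P_{k'}Y_m$. By (\ref{eq:smooth}), the block
$P_k\omega_m'P_{k'}$ has norm at most $\gamma_0e^{-(k+k')/2}$. Its rank
is at most $d^nr_{\min(k,k')}$. So, for an integer $k_0$, the terms with
$|k-k'|>k_0$ contribute at most
\[
2L\gamma_0d^n\sum_kr_ke^{-k}\sum_{j>k_0}e^{-j/2}
\le9L\gamma_0d^ne^{-k_0/2}
\]
after summing over $m$. Since $\ell<n$, we can choose $k_0=O(n)$ so that
this is at most $a/4$.

Put $x_{mk}=\Tr P_k\omega_m'P_kY_m$. By the Cauchy--Schwarz inequality,
each remaining term has modulus at most
$\sqrt{x_{mk}x_{mk'}}\le(x_{mk}+x_{mk'})/2$. Hence
\[
\sum_{m,k}x_{mk}\ge2\mu_0,\qquad \mu_0:=\frac a{8(2k_0+1)}.
\]
Note that $\log(1/\mu_0)=O(\ell)$.

\medskip\noindent
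{\bf 3. A large subspace.} Let
\[
P_{mk}=\{(P_k\otimes\Pi_H)Y_m(P_k\otimes\Pi_H)\ge\mu_0\}.
\]
Since $Y_m\le\id$, we have
$x_{mk}\le\Tr\omega_m'P_{mk}+\mu_0\Tr\omega_m'P_k$. Summing and using
(\ref{eq:smooth}), we get
\[
\mu_0\le\sum_{m,k}\Tr\omega_m'P_{mk}
\le\gamma_0\sum_{m,k}e^{-k}\operatorname{rank}P_{mk}.
\]
On the other hand, $\sum_{m,k}e^{-k}r_k\le eL$. So there is a pair
$(m,k)$ with
\begin{equation}\label{eq:rank}
\log\frac{\operatorname{rank}P_{mk}}{r_k}
\ge\log\frac{\mu_0}{e\gamma_0L}\ge n(S(\rho)-R)-O(\sqrt{n\ell}).
\end{equation}

\medskip\noindent
{\bf 4. End of the proof.} Let $M$ be the range of
$\ket m\bra m\otimes P_k$. Apply Proposition \ref{prop:image} to the
compression of $T$ to $MB^n$, with $\mathcal S$ the range of $P_{mk}$. By
(\ref{eq:c}) and (\ref{eq:rank}),
\[
\lambda n(S(\rho)-R)+\log\frac1\beta-n(S(\rho_B)+D_A+D_B)
\le nb+O(\sqrt{n\ell}).
\]
Substituting the definition of $b$ gives
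$\log(1/\beta)\le nE(R)+O(\sqrt{n\ell})$. This proves Theorem
\ref{th:conv}.

\medskip
Theorem \ref{th:main} follows. If $a\ge1-\epsilon$, then
$\ell=O(\log n)$ for fixed $\epsilon$, so Theorem \ref{th:conv} matches
Proposition \ref{prop:ach}. If $\beta\le e^{-n(E(R)+\eta)}$ and $a>0$,
then Theorem \ref{th:conv} forces $\ell\ge n\min\{1,\eta^2/C^2\}$, and so
\[
a\le2n\exp\big(1-n\min\{1,\eta^2/C^2\}\big).
\]

\section{Conclusion}

We have shown that the exponent for testing a bipartite quantum state
against a product state is a sharp threshold at every positive rate. In
particular, the single-letter formula of \cite{CDR} for the assisted
model holds for every type I error below one. The proof does not cover
quantum messages without shared entanglement, nor correlated
alternatives. It also does not decide whether the regularization in
$\theta_{\rm c}$ is needed.

\section*{Appendix}

The following facts are standard. We include their short proofs.

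\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(a)] Let $\xi$ be a state, and let $\Pi_1,\Pi_2$ be projectors with
$\Tr\xi(\id-\Pi_i)\le\delta_i^2$. Then
$\|\xi-\Pi_1\xi\Pi_1\|_1\le2\delta_1$ and
$\|\xi-\Pi_1\Pi_2\xi\Pi_2\Pi_1\|_1\le2\delta_1+2\delta_2$.
\item[(b)] If $Y>0$, $\mu>0$ and $\mu\ket\psi\bra\psi\le Y$, then
$\bra\psi Y^{-1}\ket\psi\le1/\mu$.
\item[(c)] For a state $\xi$ on $MB$ and an operator $\Omega>0$ on $MB$,
\[
S(B|M)_\xi\le-\Tr\xi\log\Omega+\log\|\Tr_B\Omega\|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $\xi-\Pi_1\xi\Pi_1=(\id-\Pi_1)\xi+\Pi_1\xi(\id-\Pi_1)$. By the
Cauchy--Schwarz inequality, each term has trace norm at most $\delta_1$.
The second bound follows from the triangle inequality, since conjugation
by $\Pi_1$ does not increase the trace norm.

(b) The rank-one operator $\mu Y^{-1/2}\ket\psi\bra\psi Y^{-1/2}$ is at
most $\id$, so its trace is at most one.

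(c) By continuity we may assume $\xi_M>0$. The Gibbs variational
principle and the Golden--Thompson inequality give
\begin{align*}
S(B|M)_\xi+\Tr\xi\log\Omega
&=S(\xi)+\Tr\xi(\log\xi_M+\log\Omega)\\
&\le\log\Tr e^{\log\xi_M+\log\Omega}
\le\log\Tr\xi_M\Omega\le\log\|\Tr_B\Omega\|.
\end{align*}
\end{proof}

\end{document}
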